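# Finite-energy non-abelian monopoles and vortices on ℂ × M

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Wang classified the finite-energy U(1) Seiberg–Witten monopoles on $\mathbb C\times\Sigma$ by polynomial maps. We classify the finite-energy U(r) monopoles, for every $r$ and every non-critical value of the perturbation parameter. They correspond to holomorphic pairs on $\mathbb P^1\times\Sigma$ that are stable on the fibre at infinity. This follows from a theorem for vortices on $\mathbb C\times M$, with $M$ any compact Kähler manifold, which also classifies finite-energy instantons of coprime rank and degree on $\mathbb C\times\Sigma$. We compute the energy and the leading term at infinity, and show that the correspondence preserves convergence in both directions.

## 1. Introduction

### 1.1 Previous results

Let $\Sigma$ be a compact Riemann surface. Wang [Wa, Theorem 1.1] proved that, for $2-2g\le c_1(S^+)[\Sigma]<0$, finite-energy monopoles on $\mathbb C\times\Sigma$ modulo gauge are in bijection with isomorphism classes of pairs $(\mathcal L,f)$. Here $\mathcal L$ is a holomorphic line bundle of the appropriate degree, and $f:\mathbb C\to H^0(\Sigma,\mathcal L)$ is a nonzero polynomial map. He also computed the energy and bounded the rate of convergence at infinity. When the fibre is a point, the classification is due to Taubes [T] for U(1) and to Venugopalan–Woodward [VW] for general groups.

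For instantons on $\mathbb C\times\Sigma$, Wehrheim [We] proved energy quantization. She recorded the conjecture that finite-energy instantons correspond to holomorphic bundles on $\mathbb P^1\times\Sigma$. For flat tori such correspondences are due to Biquard–Jardim [BJ] and Mochizuki [M1]. Owens [O] treated a cylinder in place of $\mathbb C$.

There are also existence and uniqueness theorems for Hermitian–Einstein metrics on non-compact manifolds [M2, Z, WZ]. They start from a given compactification or reference metric, and do not show that an arbitrary finite-energy solution has one.

### 1.2 Setting

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n\geq1$. Put
$$X=\mathbb C\times M,\qquad Y=\mathbb P^1\times M,\qquad D=\{\infty\}\times M.$$
Give $X$ the product metric and write $z=x+iy$.

Fix on $M$ a Hermitian bundle $(E,h_E)$ of rank $r$, a Hermitian holomorphic bundle $V$, and a smooth real function $\tau$. We use the same letters for their pullbacks. Set
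$$t=\int_M\tau,\qquad \deg\mathcal F=2\pi\int_M c_1(\mathcal F)\wedge\frac{\omega^{n-1}}{(n-1)!}.$$

A *vortex*, on $X$ or on $M$, is a smooth unitary connection $A$ on $E$ and a smooth section $\phi$ of $\operatorname{Hom}(V,E)$ with
$$F_A^{0,2}=0,\qquad \bar\partial_A\phi=0,\qquad i\Lambda F_A+\phi\phi^*=\tau. \tag{1}$$
We treat two cases together.

* **(P)** $V\ne0$. Put $\mathfrak z=0$ and $Z=\{1\}$.
* **(I)** $V=0$ and $\deg E=rt$. Put $\mathfrak z=\mathbb C\cdot\mathrm{id}$ and $Z=\mathbb C^*$. This is the instanton case.

For a configuration $c=(B,\phi)$ on $M$ and $\xi\in\Omega^0(\operatorname{End}E)$, define
$$\mu(c)=i\Lambda F_B+\phi\phi^*-\tau,\qquad d_c\xi=(-\bar\partial_B\xi,\ \xi\phi).$$
Call $c$ *irreducible* if $\ker d_c=\mathfrak z$. This is an open condition.

For a vortex on $X$, let $c(z)$ be its restriction to $\{z\}\times M$. Split the curvature as $F_A=F^{\mathbb C}dx\wedge dy+F^{\rm mix}+F^M$. The last equation of (1) becomes $iF^{\mathbb C}+\mu=0$. As in [Wa], the energy is
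$$\operatorname{En}=\int_{\mathbb C}\mathfrak e,\qquad \mathfrak e(z)=\int_{\{z\}\times M}|F^{\mathbb C}|^2+|\mu|^2+|F^{\rm mix}|^2+2|\nabla_A^{\mathbb C}\phi|^2 .$$

A vortex on $X$ is *regular* if it has finite energy and bounded curvature, and $c(z_j)$ converges smoothly modulo gauge to an irreducible vortex for some sequence $z_j\to\infty$.

Call $t$ *critical* if $\deg E'=t\operatorname{rk}E'$ for some smooth subbundle $0\ne E'\subset E$, with $E'\neq E$ in case (I). There are only countably many critical values. On a curve, $t$ is non-critical exactly when:

* in case (P), $rt\ne\deg E$ and $jt\notin2\pi\mathbb Z$ for $0<j<r$;
* in case (I), $r$ and $c_1(E)[\Sigma]$ are coprime.

A *pair* is a holomorphic vector bundle $\mathcal E$ with a holomorphic map $\phi:V\to\mathcal E$. In case (I), *stable* means slope stable. In case (P) it means the following, for saturated subsheaves $\mathcal F\subset\mathcal E$:
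$$\deg\mathcal F<t\operatorname{rk}\mathcal F\ \text{ if }\mathcal F\neq0,\qquad \deg(\mathcal E/\mathcal F)>t\operatorname{rk}(\mathcal E/\mathcal F)\ \text{ if }\operatorname{im}\phi\subset\mathcal F\ne\mathcal E .$$

A pair on $Y$ is *admissible* if its restriction to $D$ is stable and has underlying smooth bundle $E$. Admissible pairs are *equivalent* if they are isomorphic. In case (I) we also allow tensoring by $\mathcal O_{\mathbb P^1}(j)$.

Let $k=k(\mathcal E)\in\mathbb Z$ be the Chern number of $\mathcal E$ on $\mathbb P^1\times\{p\}$. Put $\kappa=0$ in case (P) and $\kappa=k/r$ in case (I). A metric on $\mathcal E|_X$ is *adapted* if it is uniformly equivalent to $(1+|z|^2)^\kappa$ times a smooth metric on $\mathcal E$.

### 1.3 Results

**Theorem A.**

1. *Every admissible pair has an adapted metric whose Chern connection solves (1). It is unique, up to a constant factor in case (I). This gives a bijection*
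$$\{\text{admissible pairs}\}/\text{equivalence}\ \longrightarrow\ \{\text{regular vortices on }X\}/\text{gauge}.$$
2. *If $n=1$ or $r=1$, every finite-energy vortex has bounded curvature. If $t$ is non-critical, every finite-energy vortex with bounded curvature is regular.*
3. *The vortex of $(\mathcal E,\phi)$ has energy*
$$\operatorname{En}=4\pi tk-8\pi^2\int_Y \operatorname{ch}_2(\mathcal E)\wedge\frac{\omega^{n-1}}{(n-1)!}.$$
4. *Let $c_0$ be the vortex of $(\mathcal E,\phi)|_D$. Let $m\ge 1$ be the vanishing order at $z=\infty$ of the Kuranishi map of the family of fibres (§3). If $m<\infty$, then in a suitable gauge on each fibre*
$$c(z)=c_0+\sigma_mz^{-m}+O(|z|^{-m-1}),\qquad\sigma_m\neq0,$$
*in every $C^j(M)$. No gauge gives faster convergence in $C^{n+1}(M)$. If $m=\infty$, the convergence is exponential.*
5. *The bijection and its inverse preserve convergence of sequences.*

In (5), classes of pairs converge if they have representatives on one smooth bundle over $Y$ that converge in $C^\infty$. Vortices converge if they converge in $C^\infty_{\rm loc}$ modulo gauge, their energies converge to that of the limit, and their curvatures are uniformly bounded. The last condition is automatic if $n=1$ or $r=1$.

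Now let $M=\Sigma$, with Gauss curvature $K$. The U(r) monopole equations [OT, BG] for a spinor $(\alpha,\beta)\in\Omega^0(X,E)\oplus\Omega^{0,2}(X,E)$ are
$$\bar\partial_A\alpha+\bar\partial_A^*\beta=0,\qquad F_A^{0,2}=\beta\alpha^*,\qquad i\Lambda F_A+\alpha\alpha^*-\beta\beta^*=\tau. \tag{2}$$
The energy of a solution is $\int_X 2|F^{\mathbb C}|^2+|F^{\rm mix}|^2+2|\nabla_A^{\mathbb C}(\alpha,\beta)|^2$.

The unperturbed equations have $\tau=-K/2$. Other choices of $\tau$ are perturbations by a multiple of the Kähler form. Wang's equations are the case $r=1$, $\tau=-K/2$, $\Phi=\sqrt2(\alpha,\beta)$.

**Theorem B.** *Every solution of (2), of finite energy or not, has $\alpha\equiv0$ or $\beta\equiv0$.*

*Suppose $t$ is non-critical and $\deg E<rt$. Then gauge classes of finite-energy solutions correspond bijectively to isomorphism classes of admissible pairs $(\mathcal E,\ \phi\in H^0(\mathcal E))$ on $\mathbb P^1\times\Sigma$. Parts (3)–(5) of Theorem A hold for them.*

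*If $t$ is non-critical and $\deg E>rt$, the same holds with $(E,\tau)$ replaced by $(E^*\otimes K_\Sigma,\,-\tau-K)$.*

Here are three special cases.

* **Rank one, any $M$ and $V$.** Suppose $\deg E<t$. Every line bundle on $Y$ is of the form $\mathcal O(k)\boxtimes\mathcal L$, and admissibility means $\phi|_D\neq0$. So the finite-energy vortices correspond to nonzero polynomial maps $\mathbb C\to H^0(M,V^*\otimes\mathcal L)$. A map of degree $k$ has energy $4\pi k(t-\deg E)$. The case $n=1$, $V=\mathcal O$, $\tau=-K/2$ is Wang's theorem.
* **Instantons.** Take $n=1$, $V=0$, $\tau$ constant, and coprime rank and degree. A PU(r) instanton of finite action on $\mathbb P(E)$ lifts to a finite-energy vortex: fix on $\det E$ a constant-curvature connection pulled back from $\Sigma$. So these instantons are exactly those arising from bundles on $\mathbb P^1\times\Sigma$ that are stable on $D$. This is the coprime form of the conjecture in [We], in every genus.
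* **Rank two monopoles.** Let $c_1(\mathcal L)[\Sigma]=d\ge2$ and $2\pi(d-1)<t<2\pi d$. A nonzero polynomial map $\mathbb C\to H^1(\Sigma,\mathcal L^{-1})$ of degree $j$ defines an extension $0\to\mathcal O\to\mathcal E\to\mathcal O(-j)\boxtimes\mathcal L\to0$. It is non-split on $D$, hence admissible. It gives a monopole of energy $4\pi j(2\pi d-t)$.

**What is new.** The classification is new in higher rank and for higher-dimensional fibres. Parts (4) and (5) go beyond [Wa] even in its own setting. In case (I), the existence and uniqueness of the metric overlap with [M2, Z, WZ], and the main new point is the converse. No result of [Wa] is used in the proofs.

**What is not covered.** At critical $t$ we classify only the solutions with an irreducible limit point. This restriction applies to unperturbed monopoles with $r\ge2$ and to SU(2) instantons. When both $n\geq2$ and $r\ge2$, bounded curvature is a hypothesis.

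## 2. Preliminaries

The Laplacian $\Delta$ has the sign of $\partial_x^2+\partial_y^2$. Unmarked norms are $L^2(M)$ norms. We use standard elliptic estimates, Uhlenbeck's gauge fixing and compactness theorems [U], and the following two results.

**(HK)** *On a compact Kähler manifold, a stable pair has a metric solving (1), provided $\deg\mathcal E=r\int\tau$ in case (I).*

Case (I) is [UY]. Case (P) is [Br] for $V=\mathcal O$. For general $V$ it is [BGM, Theorem 4.1], applied to $V^*\otimes\mathcal E$ with the connection on $V$ held fixed. A conformal change of the metrics on $\mathcal E$ and $V$ reduces non-constant $\tau$ to constant $\tau$.

**(BS)** [BS, Proposition 1] *Let $h$ be a positive Hermitian matrix function on a Kähler ball. Bounds for $h$, $h^{-1}$ and $\Lambda\bar\partial(h^{-1}\partial h)$ give interior $C^{1,\alpha}$ bounds for $h$.*

### 2.1 Changing the metric

Let $h=h_0e^s$ be two metrics on a pair over a Kähler manifold. At a point, choose an $h_0$-unitary frame in which $s$ is diagonal, with eigenvalues $s_a$. Put $\Psi(u)=(e^u-1)/u$, so that $\Psi(u)\ge(1+|u|)^{-1}$.

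The formulas $F_h=F_{h_0}+\bar\partial(e^{-s}\partial_0e^s)$ and $\phi^{*h}=\phi^{*h_0}e^s$ give the standard identities (compare [S])
$$\operatorname{tr}\big((i\Lambda F_h-i\Lambda F_{h_0})s\big)=-\tfrac14\Delta|s|^2+Q,\qquad Q=\sum_{a,b}\Psi(s_b-s_a)|(\partial_0s)_{ab}|^2, \tag{3}$$
$$\operatorname{tr}\big((\phi\phi^{*h}-\phi\phi^{*h_0})s\big)=\sum_a\Psi(s_a)|s_a\phi_a|^2 . \tag{4}$$
The diagonal terms of $Q$ show that
$$|\nabla|s||^2\le2Q. \tag{5}$$
For a pair $c$ on $M$, integration gives
$$J(s):=\int_M\operatorname{tr}\big((\mu(h)-\mu(h_0))s\big)\ \ge\ \int_M\frac{|d_cs|^2}{1+2|s|}. \tag{6}$$
In particular, two irreducible vortices on $M$ that are isomorphic as pairs are gauge equivalent.

**Lemma 1.** *Let $c_0$ be an irreducible pair on $M$. There is $\gamma>0$ such that, for all $(c,h_0)$ sufficiently $C^0$-close to $(c_0,h_E)$ and all $h_0$-Hermitian $s\perp\mathfrak z$,*
$$J(s)\ge\gamma\,\frac{\|s\|^2}{1+\|s\|}.$$

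*Proof.* The operator $d_{c_0}$ has injective symbol and kernel $\mathfrak z$. So $\|s\|_{L^{4/3}}\le C\|d_cs\|_{L^{4/3}}$ for $c=c_0$, and hence for nearby $c$. Hölder's inequality and (6) give
$$\|d_cs\|^2_{L^{4/3}}\le J(s)\,\big\|1+2|s|\big\|\le CJ(s)(1+\|s\|).$$
By (5), $\|\nabla|s|\|^2\le2J(s)$. Now apply the Poincaré inequality $\|s\|\le C(\|\nabla|s|\|+\|s\|_{L^{4/3}})$. ∎

**Lemma 2.** *A vortex $c$ on $M$ is irreducible if and only if it is stable. In that case the stability inequalities hold with a gap independent of the subsheaf. If $c$ is reducible, then $t$ is critical.*

*Proof.* The Kähler identities and (1) give
$$\|\partial_B\xi\|^2-\|\bar\partial_B\xi\|^2=\langle[i\Lambda F_B,\xi],\xi\rangle=\|\xi\phi\|^2-\|\xi^*\phi\|^2.$$
So $\ker d_c$ is closed under adjoints and consists of parallel endomorphisms.

Suppose $c$ is reducible. Choose a Hermitian $\xi\in\ker d_c\setminus\mathfrak z$ and an eigenbundle $E'$ with nonzero eigenvalue. Then $E'$ is parallel and orthogonal to $\operatorname{im}\phi$, and it is proper in case (I). Thus $\deg E'=t\operatorname{rk}E'$. So $t$ is critical and $c$ is not stable.

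Suppose $c$ is irreducible. Let $p\in L^2_1$ be the orthogonal projection onto a saturated subsheaf $\mathcal F$. The Chern–Weil formula [S, Lemma 3.2] states that $\deg\mathcal F=\int\operatorname{tr}(p\,i\Lambda F_B)-\|\bar\partial_Bp\|^2$. Therefore
$$\deg\mathcal F=t\operatorname{rk}\mathcal F-\|d_cp\|^2 .$$
If $\operatorname{im}\phi\subset\mathcal F$, it also gives
$$\deg(\mathcal E/\mathcal F)=t\operatorname{rk}(\mathcal E/\mathcal F)+\|d_c(1-p)\|^2 .$$
The projections relevant to stability are at a definite $L^2$ distance from $\mathfrak z$. The elliptic estimate for $d_c$ then gives the gap. ∎

### 2.2 Compactness

We use the Keller–Osserman bound: *if $u\ge0$ on $X$ and $\Delta u\ge au^2-Cu$ with $a>0$, then $u$ is bounded in terms of $a$ and $C$.* To see this, let $\chi$ be any translate of a fixed cutoff function on $\mathbb C$. At a positive maximum of $\chi^2u$ we have $0\ge\chi^2\Delta u-C'u$, which bounds $\chi^2u$.

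**Lemma 3.** *Let $(A,\phi)$ be a finite-energy vortex on $X$.*

*(a) If $F_A$ is bounded, so are $\phi$ and all covariant derivatives of $F_A$ and $\phi$. The gauge classes $[c(z)]$ lie in a $C^\infty$-compact set, and $\mu(c(z))\to0$ as $z\to\infty$.*

*(b) If $n=1$ or $r=1$, then $F_A$ is bounded.*

*Proof.* The Bochner formula and (1) give $\frac12\Delta|\phi|^2\ge r^{-1}|\phi|^4-C|\phi|^2$. So $\phi$ and $\Lambda F_A$ are bounded.

(a) We need only a uniform local $L^p$ bound on $F_A$ for some $p>2n+2$. It gives Coulomb gauges with $L^p_1$ bounds on balls of a fixed radius. Equation (1) together with the Coulomb condition has injective symbol, so bootstrapping bounds all derivatives. Uhlenbeck compactness then applies on $M$. Finally, $\|\mu(c(z))\|^2$ is integrable over $\mathbb C$ and has bounded gradient, so it tends to zero.

(b) Let $n=1$. Then $|F_A|^2$ is at most a constant plus a multiple of the energy integrand. So $\|F_A\|_{L^2}$ is as small as we wish on all balls of some fixed radius. In Coulomb gauge the connection form $a$ is small in $L^2_1$ and satisfies
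$$d^*a=0,\qquad d^+a+(a\wedge a)^+=F_A^+\in L^\infty.$$
Absorbing the quadratic term gives interior $L^p_1$ bounds for $p<4$. Sobolev embedding and the same equation then give them for all $p<\infty$.

Let $r=1$. The integral $\int_M|F^M|^2-|\Lambda F^M|^2$ is topological, so $F_A$ is uniformly locally bounded in $L^2$. Also $dF_A=0$, and by the Kähler identities $d^*F_A$ is a first derivative of the bounded function $\Lambda F_A$. Calderón–Zygmund estimates give uniform local $L^p$ bounds for all $p<\infty$.

In both cases the proof of (a) now applies. ∎

By (a), limit points of $[c(z)]$ at infinity exist and are vortices on $M$. Together with Lemma 2, this proves Theorem A(2).

On gauge classes of smooth configurations we use the metric
$$\operatorname{dist}(c,c')=\inf_{u\text{ unitary}}\|u\cdot c-c'\|$$
(compare [DK, §4.2]). On a $C^\infty$-compact set it induces the $C^\infty$ topology. Parallel transport shows that the image under $z\mapsto[c(z)]$ of a path in $\mathbb C$ has length at most $C\int\mathfrak e^{1/2}|dz|$.

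## 3. The Kuranishi map

Fix an irreducible vortex $c_0=(B_0,\phi_0)$ on $M$, and put $l=n+1$. Consider the affine space of all $L^2_l$ configurations $(\bar\partial_B,\phi)$, with no equations imposed. Complex gauge transformations of class $L^2_{l+1}$ act holomorphically on it, with infinitesimal action $d_c$. Let $S=\ker d_{c_0}^*$, and write its elements as $\sigma=(b,\psi)$.

The next lemma is Kuranishi's slice construction, with the estimates we need.

**Lemma 4.** *On a small ball $U$ about $c_0$ there are holomorphic maps $\Pi:U\to S$ and $g$, with $\Pi(c_0)=0$, $g(c_0)=1$ and $c=g(c)\cdot(c_0+\Pi(c))$. They have the following properties.*

*(i) If $c$ and $c'=u\cdot c$ lie in $U$, with $u$ a complex gauge transformation, then $\Pi(c)=\Pi(c')$ and $g(c')^{-1}ug(c)\in Z$.*

*(ii) For $c\in U$ we have $\ker d_c=\mathfrak z$, $\ d\Pi_c\circ d_c=0$ and $\|d\Pi_c(v)\|\le C\|v\|$.*

*(iii) If $c\in U$ is a holomorphic pair, then $\Pi(c)$ is smooth and $\|\Pi(c)\|_{C^j}\le C_j\|\Pi(c)\|$ for all $j$.*

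*Proof.* By the inverse function theorem, $(\xi,\sigma)\mapsto e^\xi\cdot(c_0+\sigma)$ is biholomorphic near $0\in\mathfrak z^\perp\times S$. Its inverse defines $g=e^\xi$ and $\Pi=\sigma$.

(i) Suppose $u\cdot(c_0+\sigma)=c_0+\sigma'$, where $\sigma$ and $\sigma'$ have $L^2_l$ norm at most $\rho$. Then
$$d_{c_0}(u-1)=(b'u-ub,\ \psi'-u\psi).$$
In case (P) the elliptic estimate gives $\|u-1\|_{L^2_{l+1}}\le C\rho(1+\|u\|_{L^2_l})$. So $u=1+O(\rho)$ for small $\rho$.

In case (I) write $u=a+u'$ with $a\in\mathbb C$ and $u'\perp\mathfrak z$. Then $\|u'\|_{L^2_{l+1}}\le C\rho(|a|+\|u'\|_{L^2_l})$. So $a\neq0$ and $u/a=1+O(\rho)$.

In both cases $u\in Ze^\xi$ with $\xi\perp\mathfrak z$ small. Local injectivity gives $\xi=0$ and $\sigma=\sigma'$.

(ii) Put $\sigma=\Pi(c)$ and $\dot\sigma=d\Pi_c(v)$. Then $g(c)^{-1}v=d_{c_0+\sigma}\xi+\dot\sigma$ for some $\xi\perp\mathfrak z$. We have $d_{c_0}\xi\perp\dot\sigma$ and
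$$\|(d_{c_0+\sigma}-d_{c_0})\xi\|\le C\|\sigma\|_{C^0}\|d_{c_0}\xi\|.$$
This gives the estimate and the kernel. The identity $d\Pi_c\circ d_c=0$ follows from (i).

(iii) The element $\sigma=\Pi(c)$ satisfies
$$d_{c_0}^*\sigma=0,\qquad\bar\partial_{B_0}b+b\wedge b=0,\qquad\bar\partial_{B_0}\psi+b\phi_0+b\psi=0.$$
This system has injective symbol, so bootstrapping bounds all derivatives of $\sigma$. Regarding it as a linear system with bounded coefficients then gives the estimate. ∎

For a holomorphic map $\sigma=(b,\psi)$ from an open set $\Omega\subset\mathbb C$ to $S$, let $P_\sigma$ denote the configuration on $\Omega\times M$ given by
$$P_\sigma=\big(E,\ \bar\partial_z+\bar\partial_{B_0}+b(z),\ \phi_0+\psi(z)\big).$$

**Lemma 5.** *Consider a pair on $\Omega\times M$ with a metric $h$, such that each fibre is unitarily isomorphic to a point $c(z)\in U$. Then the* Kuranishi map *$\sigma(z)=\Pi(c(z))$ is holomorphic, and $\|\sigma'\|^2\le C\mathfrak e$. The pair is isomorphic to $P_\sigma$.*

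*Under this isomorphism, $h$ is equivalent to $e^{a(z)}h_E$ with constants depending only on $U$. Here $a=0$ in case (P). In case (I), $a(z)$ is the mean over $M$ of $r^{-1}\log\det(h_E^{-1}h)$.*

*Proof.* The map $\sigma$ is well defined by Lemma 4(i). Locally in $z$, choose a unitary gauge in which $c(z)\in U$ depends smoothly on $z$. Write the $d\bar z$ component of the Chern connection as $\partial_{\bar z}+\eta$.

Integrability and holomorphicity of $\phi$ say that $\partial_{\bar z}c=-d_c\eta$. So $\partial_{\bar z}\sigma=0$ by Lemma 4(ii). Moreover
$$\sigma'=d\Pi(\partial_xc+d_cA_x),\qquad \partial_xc+d_cA_x=\big((\iota_{\partial_x}F^{\rm mix})^{0,1},\nabla_x\phi\big).$$
This gives the bound on $\sigma'$. By Lemma 4(iii) and Cauchy's formula, $P_\sigma$ is smooth.

Applying $g(c(z))^{-1}$ turns the fibres into $c_0+\sigma(z)$. The new $\eta$ satisfies $d_{c_0+\sigma}\eta=-\partial_{\bar z}\sigma=0$, so $\eta(z)\in\mathfrak z$. In case (I) we remove it by solving a scalar $\bar\partial$-equation in $z$. We obtain local isomorphisms with $P_\sigma$, which are smooth because they are holomorphic.

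By Lemma 4(i), these isomorphisms differ on overlaps by holomorphic $Z$-valued functions of $z$. They can be patched, since holomorphic line bundles on $\Omega$ are trivial. The comparison of metrics holds because $g(c)$ is close to $1$. ∎

The next lemma shows that it costs a definite amount of energy to approach $c_0$ inside a region whose boundary stays away from $c_0$.

**Lemma 6.** *Let $\mathcal K$ be a $C^\infty$-compact set of gauge classes of pairs, containing $[c_0]$. Choose $\delta>0$ so that every class in $\mathcal K$ within distance $2\delta$ of $c_0$ has a representative in $U$.*

*Consider a sequence of vortices on $X$ with all fibres $c_j(z)$ in $\mathcal K$, bounded open sets $G_j\subset\mathbb C$, and points $z_j\in G_j$. Suppose that*
$$[c_j(z_j)]\to[c_0],\qquad \operatorname{dist}(c_j,c_0)\ge\delta\ \text{ on }\partial G_j,\qquad \sup_{G_j}\|\mu(c_j)\|\to0.$$
*Then $\liminf_j\int_{G_j}\mathfrak e_j>0$.*

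*Proof.* Replace $G_j$ by the component of $G_j\cap\{\operatorname{dist}(c_j,c_0)<\delta\}$ containing $z_j$. The Kuranishi map $\sigma_j$ is then defined near $\overline{G_j}$, and the distance equals $\delta$ on $\partial G_j$.

For large $j$, $\|\sigma_j\|$ has a uniform positive lower bound on $\partial G_j$. Otherwise a subsequence of boundary fibres would converge to a vortex $c'$ with $\operatorname{dist}(c',c_0)=\delta$ and $\Pi(c')=0$. Then $c'$ would be isomorphic to $c_0$, hence gauge equivalent to it by (6). This is impossible.

We finish with Lelong's argument. Put $f=\|\sigma_j-\sigma_j(z_j)\|^2$. Since $\sigma_j(z_j)\to0$, there is $\rho>0$ such that $f>2\rho$ on $\partial G_j$ for all large $j$. The function $\log f$ is subharmonic, and $\Delta\log f$ has mass at least $4\pi$ at $z_j$. For a regular value $v\in(\rho,2\rho)$ of $f$ on $G_j$,
$$4\int_{f<v}\|\sigma_j'\|^2=\int_{f<v}\Delta f=v\oint_{f=v}\partial_\nu\log f\ge4\pi\rho .$$
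Now use $\|\sigma_j'\|^2\le C\mathfrak e_j$. ∎

## 4. From vortices to pairs

**Proposition 7.** *Every regular vortex is the restriction of an admissible pair with an adapted metric.*

*Proof.* **The limit at infinity is unique.** Let $L$ be the set of limit points of $[c(z)]$ as $z\to\infty$. By Lemma 3 it consists of vortices. It is a nested intersection of compact connected sets, so it is compact and connected. By regularity it contains an irreducible point.

As in [We, Wa], finite energy gives radii $R_i\to\infty$ with $R_i\oint_{|z|=R_i}\mathfrak e\to0$. By Cauchy–Schwarz, the images of these circles have lengths tending to zero. After passing to a subsequence, they converge to a point $y\in L$.

Suppose $L$ is not a single point. Then it has no isolated points. Irreducibility is open, so $L$ contains an irreducible $[c_0]\ne y$. Choose $z_j\to\infty$ with $[c(z_j)]\to[c_0]$. For large $j$, the point $z_j$ lies in an annulus $G_j$ between two consecutive chosen circles.

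Lemma 6, with $\delta<\operatorname{dist}(y,c_0)$, gives $\liminf\int_{G_j}\mathfrak e>0$. But the $G_j$ escape to infinity and $\mathfrak e$ is integrable, a contradiction. Hence $[c(z)]$ converges to an irreducible vortex $[c_0]$.

**Extension.** Apply Lemma 5 on $\Omega=\{|z|>R\}$ with $R$ large. The Kuranishi map tends to $0$ at infinity, so it is holomorphic in $w=1/z$ at $w=0$. By Lemma 4(iii), $P_\sigma$ extends to a smooth holomorphic pair on $(\Omega\cup\{\infty\})\times M$.

Gluing it to the given pair on $X$ produces a pair $(\mathcal E,\phi)$ on $Y$ whose restriction to $D$ is $c_0$. It is admissible by Lemma 2. In case (P) the metric is adapted, by Lemma 5.

In case (I), $\int_M\operatorname{tr}iF^{\mathbb C}=rt-\deg E=0$. So the function $a$ of Lemma 5 is harmonic on $\Omega$. Write $a=\kappa'\log|z|^2+2\operatorname{Re}f$ with $f$ holomorphic, and absorb $e^f$ into the gluing isomorphism. Then $h$ is equivalent to $|z|^{2\kappa'}h_E$.

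To identify $\kappa'$, take a smooth metric $h_1$ on $\mathcal E$. Let $a_1(z)$ be the mean over $M$ of $r^{-1}\log\det(h_1^{-1}h)$. Then $a_1=\kappa'\log|z|^2+O(1)$ at infinity, while Chern–Weil theory gives $\int_{\mathbb C}\Delta a_1=4\pi k/r$. So $\kappa'=k/r$. ∎

**Injectivity.** Suppose two admissible pairs with adapted metrics give gauge equivalent vortices. The gauge transformation is a holomorphic isomorphism $u$ of pairs over $X$. Near $D$, all its singular values with respect to smooth metrics are comparable to $|z|^{\kappa-\kappa'}$.

In case (P), both $u$ and $u^{-1}$ extend across $D$ by Riemann's theorem. In case (I), $u$ is meromorphic along $D$, so $\kappa-\kappa'$ is an integer. After twisting by it, $u$ and $u^{-1}$ extend. So the pairs are equivalent.

## 5. From pairs to vortices

Let $(\mathcal E,\phi)$ be admissible. We solve the equation on large spheres times $M$, and obtain a uniform estimate from Lemma 1. Stability at infinity plays a similar role on cylindrical ends in [JW].

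**Step 1: a reference metric.** By (HK) and Lemma 2, the restriction to $D$ is an irreducible vortex $c_0$. Extend its metric smoothly over $Y$. Lemma 5, in the coordinate $w=1/z$, identifies the pair near $D$ with $P_\sigma$, where $\sigma(0)=0$. Write $\sigma=\sigma_mw^m+O(w^{m+1})$ with $\sigma_m\ne0$, or put $m=\infty$ if $\sigma\equiv0$.

For small $\sigma\in S$ we solve $\mu(e^{s/2}\cdot(c_0+\sigma))=0$ for Hermitian $s\perp\mathfrak z$. The left side is also orthogonal to $\mathfrak z$. Its $s$-derivative at the origin is elliptic and self-adjoint, with quadratic form $\|d_{c_0}s\|^2$. The implicit function theorem gives a solution $s(\sigma)$, and hence a metric $H(\sigma)=h_Ee^{s(\sigma)}$.

The $\sigma$-derivative at the origin is $d_{c_0}^*\sigma+(d_{c_0}^*\sigma)^*$, which vanishes on $S$. So
$$H(\sigma(w))=h_E+O(|w|^{2m}). \tag{7}$$
By elliptic regularity, $H(\sigma(w))$ is smooth near $D$, and (7) holds in every $C^j(M)$.

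Since $\sigma$ is holomorphic, the curvature component $-2\partial_{\bar z}(H^{-1}\partial_zH)$ is sesquilinear in $d\sigma/dz$. It is therefore $O(|z|^{-2m-2})$, together with all its derivatives.

Let $h_0$ be a smooth metric on $\mathcal E$ equal to $(1+|w|^2)^{-\kappa}H(\sigma(w))$ near $D$. Put
$$\theta=2\kappa(1+|z|^2)^{-2}.$$
In case (I), the function $\int_M\operatorname{tr}(iF^{\mathbb C}_{h_0}-\theta)$ vanishes near $\infty$ and has integral zero over $\mathbb C$. We make it vanish identically, by multiplying $h_0$ by the exponential of a smooth function on $\mathbb P^1$ that is harmonic near $\infty$.

For a function $0<\lambda\le1$ on $\mathbb C$, put $\varepsilon=iF^{\mathbb C}_{h_0}-\theta+\lambda\mu(h_0)$. There is $R_0$ such that Lemma 1 applies on the fibres over $|z|\ge R_0$, and there
$$\mu(h_0)=0,\qquad \varepsilon=O(|z|^{-2m-2})\ \text{ with all derivatives}. \tag{8}$$
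If $m=\infty$, then $\varepsilon=0$ there. In all cases $\varepsilon=O(|z|^{-4})$.

**Step 2: compact approximations.** Give $\mathbb P^1$ the round metric $\lambda_R|dz|^2$, where $\lambda_R=(1+|z|^2/R^2)^{-2}$. For a saturated subsheaf $\mathcal F\subset\mathcal E$,
$$\deg_Y\mathcal F=\pi R^2\deg(\mathcal F|_D)+2\pi\operatorname{Vol}(M)\,k(\mathcal F),\qquad \int_Y\tau=\pi R^2t .$$
Since $\mathcal E/\mathcal F$ is torsion-free, $\mathcal F|_D$ is a subsheaf of $\mathcal E|_D$ with the same rank as $\mathcal F$. It contains $\operatorname{im}\phi|_D$ if $\mathcal F$ contains $\operatorname{im}\phi$.

On a general line $\mathbb P^1\times\{p\}$, the sheaf $\mathcal F$ is a subbundle. The Chern–Weil formula therefore bounds $k(\mathcal F)$ above, independently of $\mathcal F$. Apply the gap in Lemma 2 to the saturation of $\mathcal F|_D$. It follows that $(\mathcal E,\phi)$ is stable on $Y$ for all large $R$.

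Now apply (HK) on $Y$, with $\tau+\theta/\lambda_R$ in place of $\tau$. We get smooth metrics $h_R=h_0e^{s_R}$ with
$$iF^{\mathbb C}_{h_R}+\lambda_R\,\mu(h_R)=\theta. \tag{9}$$
In case (I), $\int_M\operatorname{tr}s_R$ is harmonic on $\mathbb P^1$, hence constant. We scale $h_R$ to make it zero. Thus in both cases $s_R\perp\mathfrak z$ on every fibre.

**Step 3: the uniform estimate.** Write $s=s_R$ and $N(z)=\|s(z,\cdot)\|$, and take $\lambda=\lambda_R$ in $\varepsilon$. Pair (9) with $s$, use (3) in the $\mathbb C$ direction, and integrate over $M$. This gives
$$\tfrac14\Delta N^2\ge\int_MQ^{\mathbb C}+\lambda_RJ(s)-\|\varepsilon\|N .$$
By (5) and Cauchy–Schwarz, $|\nabla N|^2\le2\int_MQ^{\mathbb C}$. Where $N>0$, Lemma 1 and (6) therefore give
$$\tfrac12\Delta N\ge\gamma\lambda_R\mathbf 1_{\{|z|\ge R_0\}}\frac N{1+N}-\|\varepsilon\|. \tag{10}$$

We have $\lambda_R|z|^4\ge\frac14\min(|z|,R)^4$. So we may enlarge $R_0$ until $\|\varepsilon\|\le\gamma\lambda_R/4$ whenever $|z|\ge R_0$ and $R\ge R_0$. Where $N\ge1$, we then have
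$$\Delta N\ge\gamma\lambda_R/2\quad(|z|\ge R_0),\qquad \Delta N\ge-C_0\quad(|z|\le R_0),$$
with $C_0$ independent of $R$.

Choose $q\in C_c^\infty(\mathbb C)$ with
$$\int q=0,\qquad q<-C_0\ \text{ on }|z|\le R_0,\qquad q\le\gamma/16\ \text{ everywhere}.$$
This is possible because $\mathbb C$ has infinite area. Solve $\Delta W=q$ with $W$ smooth on $\mathbb P^1$ and $W\ge1$.

For large $R$ we have $\lambda_R\ge\frac14$ on the support of $q$. Then the spherical Laplacian $\lambda_R^{-1}\Delta(N-W)$ is positive wherever $N>1$, including at $\infty$. So $N-W$ has no positive maximum on $\mathbb P^1$. Hence
$$N\le W\quad\text{for all large }R.$$

**Step 4: the limit.** Applying (3) and (4) on $Y$ gives
$$\tfrac14\Delta_Y|s_R|^2\ge-\lambda_R^{-1}|\varepsilon||s_R|\ge-C|s_R|.$$
Step 3 and the mean value inequality for $1+|s_R|^2$ bound $s_R$ on $\{|z|\le R\}\times M$, independently of $R$. Then (BS) and Schauder estimates bound all its derivatives on $\{|z|\le R-1\}\times M$.

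A subsequence converges in $C^\infty_{\rm loc}$ to some $s$, which is bounded on $X$ with all its derivatives. The metric $\tilde h=h_0e^s$ solves (9) with $\lambda_R$ replaced by $1$. Since $\frac12\Delta\log(1+|z|^2)^\kappa=\theta$, the metric
$$h=(1+|z|^2)^\kappa\,\tilde h$$
solves (1). It is adapted and has bounded curvature.

**Step 5: uniqueness.** Let $h$ and $he^s$ be adapted solutions, so that $s$ is bounded. By (3) and (4), $\frac14\Delta\|s\|^2$ is the integral over $M$ of $Q^{\mathbb C}+Q^M$ plus the right side of (4). So $\|s\|^2$ is bounded and subharmonic on $\mathbb C$, hence constant.

All three nonnegative terms therefore vanish. So $s$ is parallel and $s\phi=0$. The fibres near $D$ are irreducible, so $s$ is a constant in $\mathfrak z$.

## 6. Asymptotics and energy

**Decay of the correction.** The limit $s$ of Step 4 satisfies (10) with $\lambda_R=1$. Since $N$ is bounded, there is $\gamma'>0$ with
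$$\Delta N\ge\gamma'N-2\|\varepsilon\|\qquad\text{where }|z|\ge R_0\text{ and }N>0 .$$
Outside a large disc, compare $N$ with $C|z|^{-2m-2}+\eta\log|z|$. By (8), this is a supersolution for large $C$ and every $\eta>0$. Letting $\eta\to0$ gives $N=O(|z|^{-2m-2})$. If $m=\infty$, use $Ce^{-\nu|z|}+\eta\log|z|$ with $0<\nu<\sqrt{\gamma'}$.

The endomorphism $P=e^s$ satisfies
$$i\Lambda\bar\partial(P^{-1}\partial_0(P-1))+\phi\phi^{*h_0}(P-1)=-\varepsilon.$$
By Step 4, this is a linear elliptic system for $P-1$ whose coefficients are bounded with all derivatives. So every derivative of $s$ obeys the same decay bound.

**Proof of Theorem A(4).** The fibre $c(z)$ is the pair $c_0+\sigma(1/z)$ with the metric $H(\sigma)e^s$, up to an irrelevant scalar in case (I). Pass to the metric $h_E$ using the positive square root. Then (7) and the decay of $s$ give
$$c(z)=c_0+\sigma(1/z)+O(|z|^{-2m})=c_0+\sigma_mz^{-m}+O(|z|^{-m-1}).$$
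Conversely, by Lemma 4, any representative of $[c(z)]$ in $U$ has $L^2$ distance at least $C^{-1}\|\sigma(1/z)\|$ from $c_0$. So the rate is exact. If $m=\infty$, only the exponentially small correction $s$ remains. ∎

**Proof of Theorem A(3).** On a solution we have
$$|F^{\mathbb C}|^2+|\mu|^2=-2\operatorname{tr}(iF^{\mathbb C}\mu),\qquad \tfrac12\Delta_z|\phi|^2=|\nabla^{\mathbb C}_A\phi|^2-\langle iF^{\mathbb C}\phi,\phi\rangle.$$
Hence
$$\mathfrak e=\int_M\Delta_z|\phi|^2+|F^{\rm mix}|^2-2\operatorname{tr}\big(iF^{\mathbb C}(i\Lambda F^M-\tau)\big). \tag{11}$$
The right side is unchanged if we replace $h$ by $\tilde h$. Indeed, they differ only in case (I), where $\int_M\operatorname{tr}(i\Lambda F^M-\tau)=0$.

Since $F^{\rm mix}$ is a primitive $(1,1)$-form, the last two terms of (11) are the density of
$$\operatorname{tr}(F\wedge F)\wedge\frac{\omega^{n-1}}{(n-1)!}+2\tau\operatorname{tr}(iF)\wedge\frac{\omega^n}{n!}.$$
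For the smooth metric $h_0$, this form integrates over $Y$ to the expression in Theorem A(3).

The Chern connections of $\tilde h$ and $h_0$ differ by $O(|z|^{-4})$ and have bounded curvature. So the Chern–Simons boundary terms on $|z|=R$ are $O(R^{-3})$. Also $\nabla^{\mathbb C}|\phi|^2=O(|z|^{-2})$, so the first term of (11) contributes $O(R^{-1})$. Letting $R\to\infty$ proves the formula. ∎

The vortex constructed in §5 thus has finite energy and an irreducible limit, so it is regular. Together with §4, this completes the proof of Theorem A(1).

## 7. Proof of Theorem A(5)

**From pairs to vortices.** Suppose $(\mathcal E_j,\phi_j)\to(\mathcal E,\phi)$. For large $j$, carry out Step 1 on a fixed disc about $\infty$, using the slice at the vortex $c_0$ of $(\mathcal E,\phi)|_D$.

The Kuranishi maps $\sigma_j$ converge smoothly to $\sigma$, although they need not vanish at $\infty$. So the reference metrics can be chosen to converge smoothly on $Y$. Outside a fixed disc they satisfy $\mu=0$, and $\varepsilon_j=O(|z|^{-4})$ uniformly in $j$.

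The bounds of Steps 3 and 4 are therefore independent of $j$. In particular the curvatures are uniformly bounded. Every subsequential limit of the solutions is an adapted solution for $(\mathcal E,\phi)$, so Step 5 gives convergence. By Theorem A(3), the energies are eventually equal to that of the limit.

**From vortices to pairs.** Suppose the vortices converge, and let $c_0$ be the limit at infinity of the limiting vortex.

The energy integrands converge pointwise and their integrals converge, so they converge in $L^1(X)$. When $n=1$ or $r=1$, this makes the proof of Lemma 3(b) uniform in $j$, as claimed in §1.3. By the proof of Lemma 3(a), all the fibres lie in one compact set $\mathcal K$. Moreover
$$\int_{|z|>R}\mathfrak e_j\to0\quad\text{and}\quad\sup_{|z|>R}\|\mu(c_j(z))\|\to0\qquad\text{as }R\to\infty,\text{ uniformly in }j. \tag{12}$$

We claim that $[c_j(z_j)]\to[c_0]$ whenever $z_j\to\infty$. Suppose instead that the distance stays above some $\delta_0>0$ along a subsequence. We may assume that the limits $[c_j(\infty)]$ converge to some $y\in\mathcal K$. By local convergence, there are radii $R_j\to\infty$ with $R_j<|z_j|$, such that $[c_j]$ tends uniformly to $[c_0]$ on $|z|=R_j$.

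Choose a small $\delta_1\in(0,\delta_0)$ different from $\operatorname{dist}(y,c_0)$. By continuity there are points $z_j'$ with $|z_j'|>R_j$ and $\operatorname{dist}(c_j(z_j'),c_0)=\delta_1$. A subsequence of $[c_j(z'_j)]$ converges to a vortex $[c']$. It is irreducible because $\delta_1$ is small, and it differs from $[c_0]$ and $y$.

Apply Lemma 6 at $c'$ to the annuli $R_j<|z|<R_j'$, with $R_j'$ sufficiently large. The conclusion contradicts (12). This proves the claim.

So Lemma 5, based at $c_0$, applies on a fixed region $\Omega=\{|z|>R\}$ for all large $j$. The Kuranishi maps converge locally on $\Omega$. By the maximum principle they also converge across $\infty$. Glue as in Proposition 7, twisting in case (I) so that $\kappa_j\in[0,1)$. By injectivity, this recovers the classes of $(\mathcal E_j,\phi_j)$.

By Lemma 5, the gluing isomorphisms and their inverses are locally uniformly bounded on $\Omega\times M$. They are holomorphic, so a subsequence converges smoothly. The glued pairs then converge to an admissible pair for which the limiting metric is adapted. By injectivity, this pair is equivalent to $(\mathcal E,\phi)$.

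The argument applies to every subsequence, so the whole sequence converges. ∎

## 8. Proof of Theorem B

Let $(A,\alpha,\beta)$ solve (2), and put $u=|\alpha|^2+|\beta|^2$. The Weitzenböck formula gives
$$\tfrac12\Delta u\ge|\alpha\alpha^*-\beta\beta^*|^2+4|\alpha|^2|\beta|^2-Cu\ge u^2-Cu.$$
So $u$ is bounded, by the Keller–Osserman bound.

We now use Witten's vanishing argument with a cutoff. Applying $\bar\partial_A$ to the first equation of (2) gives
$$|\alpha|^2\beta+\bar\partial_A\bar\partial_A^*\beta=0.$$
Pair this with $\chi^2\beta$, where $\chi\in C_c^\infty(\mathbb C)$. Integration by parts and Cauchy–Schwarz give
$$\int_X\chi^2\big(|\alpha|^2|\beta|^2+|\bar\partial_A^*\beta|^2\big)\le C\sup|\beta|^2\int_{\mathbb C}|d\chi|^2.$$
Logarithmic cutoffs tend to $1$ while their Dirichlet integrals tend to $0$. Hence $|\alpha||\beta|=0$ and $\bar\partial_A^*\beta=0$. It follows that $F_A^{0,2}=0$ and $\bar\partial_A\alpha=0$. A nonzero holomorphic section is nonzero on a dense set, so $\alpha\equiv0$ or $\beta\equiv0$.

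This also shows that the two additional terms in the energy of [Wa, Lemma 2.1] vanish. So our energy agrees with Wang's.

If $\beta\equiv0$, then $(A,\alpha)$ is a vortex for $(E,\tau)$ with $V=\mathcal O$. If $\alpha\equiv0$, then $\bar\beta$ is a holomorphic section of $E'=E^*\otimes K_\Sigma$. It gives a vortex for $\tau'=-\tau-K$. In both cases the energy is unchanged.

The new parameter is $t'=-t+2\pi(2g-2)$. So $t'$ is non-critical exactly when $t$ is, and
$$rt'-\deg E'=-(rt-\deg E).$$

By Lemma 3, a finite-energy vortex has a limit point that is a vortex on $\Sigma$. Integrating the trace of (1) over $\Sigma$ gives $rt-\deg E\ge0$ in the first case, and $rt'-\deg E'\geq0$ in the second. So $\deg E<rt$ forces $\beta\equiv0$, and $\deg E>rt$ forces $\alpha\equiv0$. Theorem A now gives the remaining assertions. ∎
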